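\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{example}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Aff}{\mathrm{Aff}\,}
\newcommand{\et}{\quad\text{and}\quad}
\newcommand{\Set}[2]{\left\{#1 \,\middle|\, #2\right\}}
\newcommand{\un}{\mathbf{1}}

\begin{document}

\baselineskip=15.2pt

\title[One-sided approximation in infinite dimension]
{One-sided approximation in infinite-dimensional affine function spaces}
\author{Claude}
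\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a subgroup of a partially ordered abelian group with order
unit and trace space $K$. Handelman and Roy characterized a one-sided
approximation property $(B)$ of $H$, assuming that $H$ spans a
finite-dimensional space of affine functions on $K$. We characterize
$(B)$ with no hypothesis on $H$ or $K$. A sharper form of our criterion
is valid exactly when $\Aff K$ contains no copy of $\ell^1$. Among the
spans of countable dimension, we also determine those for which the
criterion of Handelman and Roy remains true. As an application, we
extend their description of the refinable traces of a simple dimension
group from finitely many to countably many pure traces. We show that
this description fails on every metrizable Choquet simplex with
uncountably many extreme points.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

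In what follows, $(G,u)$ is a partially ordered abelian group with order
unit. A \emph{trace} is a positive homomorphism $\tau\colon G\to\bR$ with
$\tau(u)=1$. The traces form a compact convex set $K=S(G,u)$, and we write
$\Aff K$ for the Banach space of continuous affine functions on $K$, with
the supremum norm. Each $g\in G$ defines $\widehat g\in\Aff K$ by
$\widehat g(\tau)=\tau(g)$. For $x\in\Aff K$, we put
\[
 p(x)=\max\{0,\ \max\nolimits_K x\}.
\]
Given a subgroup $H$ of $G$, we let $Z(H)$ be the set of traces that
vanish on $H$, and $F$ the smallest face of $K$ that contains $Z(H)$.

Handelman and Roy \cite{HR} studied the following condition, which comes
from work of Bezuglyi and Handelman \cite[Appendix B]{BeH}:
\begin{itemize}
\item[$(B)$\quad] given $h\in H$, an integer $m\ge2$ and $\epsilon>0$,
 some $h'\in H$ satisfies $\widehat h-m\widehat{h'}\ge-\epsilon$.
\end{itemize}
For a convex subgroup $H$ of a simple dimension group $G$ with
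torsion-free quotient, it is equivalent to unperforation of $G/H$
\cite[Corollary 7.2]{HR}. Their main result
\cite[Theorems 3.1 and 5.2]{HR} is a one-sided version of Kronecker's
theorem.

\begin{thmA}[Handelman--Roy]
Suppose that $\bR\widehat H$ has finite dimension. Then $(B)$ holds if and
only if $\tau(H)$ is zero or dense in $\bR$ for each $\tau\in F$.
\end{thmA}

They show that this condition is necessary for every $H$, but that it is
not sufficient in infinite dimension \cite[Section 6]{HR}. Sufficient
conditions of other kinds appear in \cite[Appendix B]{BeH}, and we know of
no earlier characterization that goes beyond Theorem~A. Our main result
applies to all $G$ and $H$.

\begin{thmB}
The following conditions are equivalent:
\begin{itemize}
\item[(i)] $H$ has property $(B)$;
\item[(ii)] each $\tau\in K\setminus Z(H)$ has a neighbourhood $U$ in $K$
 such that, for every $\epsilon>0$, there is $h\in H$ for which
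 $\widehat h\le\epsilon$ on $K$ and $\widehat h$ has no zero in $U$.
\end{itemize}
If $H$ is countable, they are also equivalent to:
\begin{itemize}
\item[(iii)] there is a sequence $(h_j)$ in $H$ with
 $\sum_j p(\widehat h_j)<\infty$ such that each $\tau\in K\setminus Z(H)$
 has $\tau(h_j)\neq0$ for infinitely many $j$.
\end{itemize}
\end{thmB}

To compare the two theorems, note that if $\tau\in F$ and $\tau(H)$ is
infinite cyclic, then every $h\in H$ with $p(\widehat h)$ small enough
vanishes at $\tau$ itself. In general, one must allow for zeros near
$\tau$. The set $K$ lies in the dual of $\Aff K$, so nearness can also be
measured with the dual norm. This weakens (ii) and makes it easier to
verify. Let (ii$'$) be condition (ii) with $U$ replaced by a set of the
form $\Set{\sigma\in K}{\|\sigma-\tau\|<r}$, where $r>0$.

\begin{thmC}
If $\Aff K$ has no subspace isomorphic to $\ell^1$, then $(B)$ is
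equivalent to {\rm(ii$'$)}. Otherwise, $\Aff K$ has a countable subgroup
that satisfies {\rm(ii$'$)} and fails $(B)$.
\end{thmC}

We next find the range of validity of the original criterion. Let $V$ be
a linear subspace of $\Aff K$. Call a subset $E$ of $K$ \emph{balanced}
if each $v\in V$ that is nonnegative on $E$ vanishes on $E$. A union of
balanced sets is balanced, so there is a largest one, denoted $F^*$. It
turns out to be a closed face of $K$.

\begin{thmD}
Let $V$ and $F^*$ be as above.
\begin{itemize}
\item[(i)] If $V|_{F^*}$ has finite dimension, then the conclusion of
 Theorem~A holds for every $H$ with $\bR\widehat H=V$.
\item[(ii)] If $V|_{F^*}$ has infinite dimension and $V$ has countable
 dimension, then $V$ is spanned by a countable subgroup $H$ that fails
 $(B)$, although $\tau(H)$ is zero or dense in $\bR$ for each $\tau\in K$.
\end{itemize}
\end{thmD}

Property $(B)$ was introduced in order to study refinable traces. These
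are the counterparts for dimension groups \cite{BeH} of refinable measures
on Cantor sets, a notion going back to Akin \cite{Ak}; the definitions are
recalled in section~\ref{sec:ref}. For finitely many pure traces, part (i)
of the next result is \cite[Theorem 8.1]{HR}, which answered a question
of \cite{BeH} in that case.

\begin{thmE}
\mbox{}
\begin{itemize}
\item[(i)] Let $(G,u)$ be a simple dimension group with at most countably
 many pure traces. A trace $\tau$ is refinable if and only if the set
 $Z(\ker\tau)$ is good. In that case, $G/\ker\tau$ is a simple dimension
 group.
\item[(ii)] Every metrizable Choquet simplex with uncountably many extreme
 points is the trace space of a countable simple dimension group $G$
 having a refinable trace $\tau$ such that $Z(\ker\tau)=\{\tau\}$, this
 set is not good, and $G/\ker\tau$ is perforated.
\end{itemize}
\end{thmE}

We do not know whether the hypotheses of countable dimension in
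Theorem~D(ii) and of metrizability in Theorem~E(ii) can be omitted. Both
hold automatically for the spans and the trace spaces that come from
countable groups.

Theorems B and C are proved in sections \ref{sec:crit} and \ref{sec:norm}.
There we also show that condition (iii) of Theorem~B no longer implies
$(B)$ if one only asks that $\sum_j p(\widehat h_j)^s<\infty$ for all
$s>1$. Section~\ref{sec:face} shows that $(B)$ depends only on the
restriction of $H$ to $F^*$, which gives Theorem~D(i).
Section~\ref{sec:counterex} proves Theorem~D(ii), a one-sided analogue of
Banaszczyk's theorem that every infinite-dimensional normed space has a
nonzero discrete subgroup that is weakly dense in its span \cite{Ba}.

Sections \ref{sec:ref} and \ref{sec:perf} prove the two parts of
Theorem~E. Perforated torsion-free simple groups with Riesz interpolation
were constructed by Wehrung \cite{W}; see also \cite{OPP}. Recently,
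Boldrini and Prasad \cite{BP} used perforated refinement monoids to obtain
minimal actions without dynamical comparison. The quotient in
Theorem~E(ii) is a group of Wehrung's kind. The new point is that it
arises from a refinable trace on a simple dimension group with prescribed
trace space.

\section{A general criterion for property $(B)$}
\label{sec:crit}

Theorems B, C and D involve only the image of $H$ in $\Aff K$. Moreover,
every nonempty compact convex set $K$ is the trace space of
$(\Aff K,\un)$. So, until the end of section~\ref{sec:counterex}, we take
$H$ to be a subgroup of $A=\Aff K$, and we put $V=\bR H$. We write
$\tau(x)$ for $x(\tau)$, we identify real numbers with constant functions,
and we denote by $Z(S)$ the set of common zeros of a subset $S$ of $A$.
Strict inequalities between functions are understood pointwise.

For $x\in A$, define
\[
 d(x)=\inf_{h\in H}p(h-x).
\]
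Then $|d(x)-d(y)|\le\|x-y\|$. Property $(B)$ says that $d(h/m)=0$ for all
$h\in H$ and $m\ge2$. Since $\bQ H$ is dense in $V$, we obtain
\begin{equation}
\label{crit:eq:B}
 H \text{ has property } (B)
 \quad\Longleftrightarrow\quad
 d(v)=0 \text{ for all } v\in V.
\end{equation}
For a closed subset $L$ of $K$, let $\kappa(L)\in[0,\infty]$ be the infimum
of $p(h_1)+\cdots+p(h_r)$ over all finite families $h_1,\dots,h_r$ in $H$
with no common zero in $L$. The next lemma combines a separation argument
with the rounding used in \cite[Lemma 4.5]{HR}.

\begin{lemma}
\label{crit:lemma}
For each $x\in A$, we have
$d(x)\le\kappa\big(\Set{\tau\in K}{\tau(x)\le0}\big)$.
\end{lemma}

\begin{proof}
Let $h_1,\dots,h_r\in H$ be such that $x>0$ at each of their common zeros.
The image of $K$ under $(h_1,\dots,h_r,x)$ is a compact convex subset of
$\bR^r\times\bR$ that misses the closed half-line
$\{0\}\times(-\infty,0]$. Separating these sets, we find
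$s_1,\dots,s_r\in\bR$ and $\lambda\ge0$ with
$\sum s_jh_j+\lambda x>0$ on $K$. By compactness, this remains true after a
small increase of $\lambda$, so we may assume that $\lambda>0$. Then
$\sum t_jh_j<x$, where $t_j=-s_j/\lambda$. Since
$0\le\lceil t_j\rceil-t_j<1$, the element $h=\sum\lceil t_j\rceil h_j$ of
$H$ satisfies $h\le x+\sum p(h_j)$.
\end{proof}

\begin{proof}[Proof of Theorem B]
We show that each of the conditions is equivalent to
\begin{equation}
\label{crit:eq:kappa}
 \kappa(L)=0 \quad\text{for each compact } L\subseteq K\setminus Z(H).
\end{equation}

(i) $\Rightarrow$ (ii): Let $\tau\notin Z(H)$. Choose $v\in V$ with
$\tau(v)=-2$, and put $U=\Set{\sigma\in K}{\sigma(v)<-1}$. For each $t>0$,
we have $d(tv)=0$, so some $h\in H$ satisfies $h\le t(v+1)$. This function
is negative on $U$, and $p(h)\le t\|v+1\|$.

(ii) $\Rightarrow$ \eqref{crit:eq:kappa}: Cover $L$ by finitely many
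neighbourhoods $U_1,\dots,U_r$ as in (ii). Given $\epsilon>0$, choose
$h_j\in H$ with $p(h_j)\le\epsilon/r$ and with no zero in $U_j$. This shows
that $\kappa(L)\le\epsilon$.

\eqref{crit:eq:kappa} $\Rightarrow$ (i): Let $v\in V$ and $c>0$. The set
where $v+c\le0$ is compact and misses $Z(H)$, so $d(v+c)=0$ by
Lemma~\ref{crit:lemma}. Letting $c\to0$ gives $d(v)=0$.

(iii) $\Rightarrow$ \eqref{crit:eq:kappa}: For each $n$, the functions
$h_j$ with $j\ge n$ have no common zero in $L$. By compactness, the same
is true of finitely many of them. Thus $\kappa(L)\le\sum_{j\ge n}p(h_j)$,
and this tends to $0$.

\eqref{crit:eq:kappa} $\Rightarrow$ (iii): Let $g_1,g_2,\dots$ enumerate
$H$, and let $L_n$ be the set of traces $\tau$ with
$\max_{i\le n}|\tau(g_i)|\ge1/n$. These compact sets increase to
$K\setminus Z(H)$. For each $n$, choose a nonempty finite family in $H$
that has no common zero in $L_n$ and on which the values of $p$ add up to
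at most $2^{-n}$. Listing these families in succession gives the required
sequence.
\end{proof}

\section{The criterion in the norm topology}
\label{sec:norm}

The proof of Theorem~C uses two known results. The first is due to
Ghoussoub, Godefroy, Maurey and Schachermayer
\cite[Corollary VI.18]{GGMS}, following work of Bourgain. The second is
the combinatorial form of Rosenthal's $\ell^1$ theorem \cite{R}. A
\emph{slice} of a subset $C$ of $A^*$ is a nonempty set of the form
$\Set{\sigma\in C}{\sigma(x)>\alpha}$ with $x\in A$ and $\alpha\in\bR$.
\begin{itemize}
\item[(a)] Suppose that $A$ has no subspace isomorphic to $\ell^1$. Then,
 for each nonempty weak* compact convex $C\subseteq A^*$ and each
 $\eta>0$, some convex combination $\sum_{i=1}^n\lambda_iS_i$ of slices of
 $C$ has norm diameter less than $\eta$.
\item[(b)] Suppose that a uniformly bounded sequence of real functions on a
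 set has no pointwise convergent subsequence. Then there are a subsequence
 $(e_n)$ and numbers $\alpha<\beta$ such that, for all disjoint finite sets
 of indices $P$ and $P'$, there is a point at which $e_n>\beta$ for all
 $n\in P$ and $e_n<\alpha$ for all $n\in P'$.
\end{itemize}

The topology of $K$ is the weak* topology of $A^*$, so (ii) implies
(ii$'$). Theorem~C therefore follows from Theorem~B and the next two
propositions.

\begin{prop}
\label{norm:prop1}
Suppose that $A$ has no subspace isomorphic to $\ell^1$ and that $H$ fails
$(B)$. Then $H$ fails {\rm(ii$'$)}.
\end{prop}

\begin{proof}
Choose $v\in V$ with $d(v)=2c>0$, and put
$L_0=\Set{\tau\in K}{\tau(v)\le-c}$. This compact convex set misses $Z(H)$,
and Lemma~\ref{crit:lemma} gives $\kappa(L_0)\ge d(v+c)\ge c$. If a finite
family in $H$ has no common zero in the intersection of a chain of compact
sets, then it has none in some member of the chain. So, by Zorn's lemma,
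there is a minimal closed subset $L$ of $L_0$ with $\kappa(L)\ge c$. It is
not empty.

Let $U$ be a nonempty relatively open subset of $L$. By minimality, the
number $\delta(U)=c-\kappa(L\setminus U)$ is positive. If $h\in H$ has no
zero in $U$, then $c\le\kappa(L)\le p(h)+\kappa(L\setminus U)$. Hence each
$h\in H$ with $p(h)<\delta(U)$ has a zero in $U$.

By a \emph{cell}, we mean a convex combination $C=\sum_{i=1}^n\lambda_iU_i$
of nonempty relatively open subsets of $L$. It is contained in $L_0$. Since
the elements of $H$ are affine, each $h\in H$ with
$p(h)<\min_i\delta(U_i)$ has a zero in $C$.

We claim that, for each $\eta>0$, the convex hull of $C$ contains a cell of
norm diameter less than $\eta$. Apply (a) to the weak* closed convex hull
of $U_i$. Each slice of that hull meets $U_i$ in a nonempty relatively
open subset of $L$. Thus the convex hull of $U_i$ contains a cell $C_i$ of
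diameter less than $\eta$, and the cell $\sum\lambda_iC_i$ proves the claim.

We can therefore choose a sequence of cells whose norm closed convex hulls
are nested and have diameters tending to $0$. As $A^*$ is complete, these
hulls have a common point $\tau\in L_0$. Every ball about $\tau$ contains a
cell, and so it contains a zero of each $h\in H$ with $p(h)$ small enough.
Since $\tau\notin Z(H)$, condition (ii$'$) fails.
\end{proof}

The next construction is modelled on the classical group of integer-valued
functions in a Lebesgue space (see, for instance, \cite{ADG}).

\begin{prop}
\label{norm:prop2}
If $A$ has a subspace isomorphic to $\ell^1$, then some countable subgroup
$H$ of $A$ satisfies {\rm(ii$'$)} and fails $(B)$.
\end{prop}

\begin{proof}
The standard basis of $\ell^1$ has no weakly Cauchy subsequence, and $K$
spans $A^*$. So (b) applies to a copy of this basis in $A$. The functions
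$f_n=e_{2n}-e_{2n-1}$ are bounded in norm by some $M$ and, with
$\gamma=\beta-\alpha$, they satisfy
\[
 p\Big(\sum c_nf_n\Big)\ge\gamma\sum|c_n|
\]
for all finite real combinations. Relabel them as $f_I$, where $I$ runs
through the dyadic subintervals of $[0,1)$. Let $W$ be their span over
$\bQ$, and let $Q\colon W\to L^1[0,1)$ be the $\bQ$-linear map with
$Qf_I=|I|^{-1}\un_I$. Then $p(w)\ge\gamma\|Qw\|_1$ for all $w\in W$. Put
\[
 H=\Set{w\in W}{Qw \text{ is integer-valued}}.
\]
This group contains $\ker Q$ and each $|I|f_I$. For $v=f_{[0,1)}/2$ and
$h\in H$, we have $p(h-v)\ge\gamma\|Qh-1/2\|_1\ge\gamma/2$. So $(B)$ fails.

Now let $\tau\notin Z(H)$. If $\tau(w)\neq0$ for some $w\in\ker Q$, then
the elements $w/n$ of $H$ verify (ii$'$) at $\tau$. Otherwise, choose $I$
with $\tau(f_I)\neq0$. Modulo $\ker Q$, the function $f_I$ is the average of
the $f_J$ over the dyadic subintervals $J$ of $I$ of any given length.
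Hence there are arbitrarily short intervals $J$ with
$|\tau(f_J)|\ge|\tau(f_I)|$. For these, $|J|f_J$ has norm at most $M|J|$,
and it has no zero at distance less than $|\tau(f_I)|/M$ from $\tau$.
\end{proof}

In this example, enumerate $\ker Q$ as $(w_k)$. Form a sequence $(h_j)$
from all the $|I|f_I$ and, for each $k,n\ge1$, one multiple of $w_k$ by a
nonzero rational number, chosen with norm at most $2^{-k-n}$. By the proof
above, each $\tau\notin Z(H)$ is nonzero on infinitely many terms, and
$\sum_jp(h_j)^s<\infty$ for every $s>1$. Thus the exponent $1$ in
Theorem~B(iii) is best possible.

\section{Reduction to a face}
\label{sec:face}

For a closed subset $E$ of $K$ and $x\in A$, let $d_E(x)$ be the infimum
of the numbers $c>0$ for which some $h\in H$ satisfies $h<x+c$ on $E$.
Thus $d_K=d$, and $d_{E'}\le d_E$ when $E'\subseteq E$. The proof below is
a transfinite form of the facial reduction of Borwein and Wolkowicz
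\cite{BW}. Dirichlet's theorem enters it as it does in the study of
lattice-free convex sets \cite{BCCZ}.

\begin{prop}
\label{face:prop}
The set $F^*$ attached to $V=\bR H$ is a closed face of $K$, it has the
form $Z(S)$ with $S\subseteq V$, and $d_{F^*}=d$. In particular, $H$ has
property $(B)$ if and only if $d_{F^*}$ vanishes on $V$.
\end{prop}

\begin{proof}
Let $\cE$ be the family of closed faces $E$ of $K$ that contain $F^*$, have
the form $Z(S)$ with $S\subseteq V$, and satisfy $d_E=d$. It contains $K$.
If an inequality $h<x+c$ holds on the intersection of a chain in $\cE$,
then by compactness it holds on a member of the chain. So this intersection
belongs to $\cE$, and $\cE$ has a minimal element $E$. It suffices to show
that $E$ is balanced.

Let $v\in V$ be nonnegative on $E$, and put
$E'=\Set{\tau\in E}{\tau(v)=0}$. This is a closed face of the required
form, and it contains $F^*$ because $F^*$ is balanced. Suppose that
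$h<x+c$ on $E'$, where $h\in H$, $x\in A$ and $c>0$. Then $v$ is strictly
positive on the compact subset of $E$ where $h\ge x+c$. Hence
$h-tv<x+c$ on $E$ for all large $t$.

Write $v=\sum s_ih_i$ with $s_i\in\bR$ and $h_i\in H$. By Dirichlet's
theorem, there are arbitrarily large integers $t$ for which all the $ts_i$
are as close to integers as we wish. So, given $\epsilon>0$, we may choose
$t$ as above and $h'\in H$ with $\|h'-tv\|\le\epsilon$. Then
$h-h'<x+c+\epsilon$ on $E$. This proves that $d_{E'}=d_E$. Thus $E'\in\cE$,
and $E'=E$ by minimality.
\end{proof}

\begin{proof}[Proof of Theorem D(i)]
The condition of Theorem~A is always necessary \cite[Theorem 3.1]{HR}.
Suppose that it holds, and put $V_0=V|_{F^*}$. By
Proposition~\ref{face:prop}, it is enough to prove that $H|_{F^*}$ is dense
in $V_0$. We may assume that $V_0\neq\{0\}$.

As $F^*$ is balanced, each nonzero element of $V_0$ takes a positive value
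on $F^*$. So $0$ is an interior point of the convex image of $F^*$ in the
finite-dimensional space $V_0^*$. Given a nonzero $\phi\in V_0^*$, there
are thus $s>0$ and $\tau,\sigma\in F^*$ that induce $s\phi$ and $-s\phi$
respectively. Then $(\tau+\sigma)/2\in Z(H)$, so $\tau\in F$, while
$\tau(H)\neq\{0\}$. Hence $\phi$ maps $H|_{F^*}$ onto a dense subgroup of
$\bR$. By Kronecker's theorem, $H|_{F^*}$ is dense in $V_0$.
\end{proof}

\begin{example}
Let $H$ be a subgroup of $\cC([0,1],\bR)$ whose real span consists of all
polynomials $f$ with $f(0)+f(1)=0$. Then $H$ has property $(B)$ if and only
if $\Set{h(0)}{h\in H}$ is dense in $\bR$.
\end{example}

Indeed, the span contains $t(1-t)$, so $F^*$ lies in the segment that joins
the evaluations at $0$ and $1$. This segment is balanced, and $Z(H)$
consists of its midpoint. Thus the segment is both $F^*$ and $F$, and
$V|_{F^*}$ has dimension $1$.

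\section{A class of counter-examples}
\label{sec:counterex}

In this section, we assume the hypotheses of Theorem~D(ii), and we put
$E=F^*$ and $V_0=V|_E$. For elements of $V_0$, both $p$ and the norm are
computed on $E$. Since $E$ is balanced, $p(v)>0$ for each nonzero
$v\in V_0$.

We use Dvoretzky's theorem \cite{Dv} in the following form: an
infinite-dimensional normed space has subspaces of every finite dimension
that carry a Euclidean norm $|\cdot|$ with $|y|\le\|y\|\le2|y|$.

\begin{lemma}
\label{counterex:lemma}
Let $W$ be a finite-dimensional subspace of $V_0$, and let $\epsilon>0$.
There are $N\ge1$ and $y_1,\dots,y_N\in V_0$ such that
\begin{itemize}
\item[(i)] $p(w+\sum k_iy_i)\ge1$ for all $w\in W$ and all nonzero
 $(k_i)\in\bZ^N$;
\item[(ii)] $\min_i|\tau(y_i)|\le\epsilon$ for each $\tau\in E$.
\end{itemize}
\end{lemma}

\begin{proof}
As in \cite[Proposition 6.1]{HR}, compactness of the unit sphere of $W$
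gives $\rho_1,\dots,\rho_s\in E$ and $C>0$ such that
$\|w\|\le C\max_j\rho_j(w)$ for all $w\in W$. The common kernel $Y$ of the
$\rho_j$ in $V_0$ has infinite dimension. For $w\in W$ and $y\in Y$, we
have $\|w\|\le Cp(w+y)$, and so
\begin{equation}
\label{counterex:eq}
 p(y)\le p(w+y)+\|w\|\le(1+C)\,p(w+y).
\end{equation}
Choose $N$ with $2(1+C)/\sqrt N\le\epsilon$, and a subspace $Y'$ of $Y$ of
dimension $3N$ with a Euclidean norm as above.

We construct orthonormal vectors $z_1,\dots,z_N\in Y'$ and traces
$\sigma_i^+,\sigma_i^-\in E$ such that
\[
 \sigma_i^\pm(\pm z_i)\ge1
 \et
 \sigma_i^\pm(z_j)=0 \quad\text{for } j>i.
\]
At step $j$, the earlier choices impose $3(j-1)$ linear conditions on
$z_j$. They define a subspace of $Y'$ of dimension at least $3$, whose
Euclidean unit sphere is connected. The odd continuous function
$p(z)-p(-z)$ therefore vanishes at a point $z_j$ of this sphere. Then
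$p(z_j)=p(-z_j)=\|z_j\|\ge1$, which provides $\sigma_j^+$ and $\sigma_j^-$.

Let $(k_i)\in\bZ^N$ be nonzero, with first nonzero entry $k_j$. Evaluating
at $\sigma_j^+$ or $\sigma_j^-$, according to the sign of $k_j$, gives
$p(\sum k_iz_i)\ge1$. By \eqref{counterex:eq}, the vectors $y_i=(1+C)z_i$
satisfy (i). Each $\tau\in E$ has Euclidean norm at most $2$ as a
functional on $Y'$, so $\sum_i\tau(z_i)^2\le4$. This gives (ii).
\end{proof}

We now build a discrete group by adjoining perturbations of prescribed
vectors in new directions. A device of this kind is used in \cite{DOSZ} to
construct nets in Banach spaces that are subgroups.

\begin{proof}[Proof of Theorem D(ii)]
Let $D$ be the rational span of a basis of $V_0$, and let $(x_n)_{n\ge1}$
take each value in $D$ infinitely often. We construct finitely generated
subgroups $\{0\}=\Lambda_0\subseteq\Lambda_1\subseteq\cdots$ of $V_0$ whose
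nonzero elements $h$ all satisfy $p(h)\ge1$.

Suppose that $\Lambda_{n-1}$ is given, and put
$W=\bR\Lambda_{n-1}+\bR x_n$. If $x_n\in\bR\Lambda_{n-1}$, let
$\Lambda'=\Lambda_{n-1}$. Otherwise, let $\Lambda'=\Lambda_{n-1}+\bZ tx_n$,
with $t>0$ so large that $p\ge1$ on $\Lambda'\setminus\Lambda_{n-1}$. This
is possible because, on $W$, the function $p$ dominates a positive multiple
of the norm. In both cases, $\Lambda'$ spans $W$. Apply
Lemma~\ref{counterex:lemma} to $W$ and $\epsilon=1/n$, and set
\[
 \Lambda_n=\Lambda'+\bZ(x_n+y_1)+\cdots+\bZ(x_n+y_N).
\]
By part (i) of the lemma, $p\ge1$ on $\Lambda_n\setminus\{0\}$.

The union $\Lambda$ of these groups spans $V_0$. By part (ii) of the lemma,
the closure of $\tau(\Lambda)$ contains $\tau(D)$ for each $\tau\in E$. So
$\tau(\Lambda)$ is dense in $\bR$, unless $\tau$ vanishes on $V_0$.

Let $V_1$ be the kernel of the restriction map from $V$ to $V_0$. Let $H$
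be generated by one lift to $V$ of each element of $\Lambda$, together with
the rational span of a basis of $V_1$. Then $H$ is countable, $\bR H=V$ and
$H|_E=\Lambda$. By Proposition~\ref{face:prop}, we have $E=Z(V_1)$. So, for
$\tau\in K\setminus E$, the group $\tau(H)$ contains a nonzero rational
subspace of $\bR$. Hence $\tau(H)$ is zero or dense for every $\tau\in K$.

Finally, choose $v\in V$ whose restriction $v_0$ satisfies
$0<\|v_0\|\le1/2$. Then $p(-v_0)>0$, and $p(h-v_0)\ge1/2$ for each nonzero
$h\in\Lambda$. Thus $d(v)\ge d_E(v)>0$, and $H$ fails $(B)$.
\end{proof}

\section{Application to refinable traces}
\label{sec:ref}

Let $(G,u)$ be a simple dimension group, with $K=S(G,u)$ and $A=\Aff K$.
The extreme points of $K$ are the \emph{pure} traces, and they form the set
$\partial_eK$. Following \cite{BeH} and \cite{HR}, we say that
\begin{itemize}
\item a trace $\tau$ is \emph{refinable} if, for all $c_1,c_2,b\in G^+$
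 with $\tau(c_1)+\tau(c_2)=\tau(b)$, one can write $b=a_1+a_2$ with
 $a_i\in G^+$ and $\tau(a_i)=\tau(c_i)$;
\item a nonempty compact set $Z\subseteq K$ is \emph{good} if, for all
 $a\in G$ and $b\in G^+$ with $0<\widehat a<\widehat b$ on $Z$, there is
 $a'\in G$ with $0<a'<b$ and $\widehat{a'}=\widehat a$ on $Z$.
\end{itemize}

We use the following standard facts \cite{G}. The set $K$ is a Choquet
simplex, and $G^+\setminus\{0\}$ consists of the elements $g$ with
$\widehat g>0$. If $G$ is not cyclic, then $\widehat G$ is dense in $A$.
We also need a consequence of Edwards' separation theorem
\cite[Theorem 11.14]{G}.

\begin{lemma}
\label{ref:lemma}
Let $K$ be a Choquet simplex and let $X$ be a compact subset of
$\partial_eK$. Let $f\le g$ be continuous functions on $K$, with $f$ convex
and $g$ concave. Then each continuous function on $X$ that lies between
$f|_X$ and $g|_X$ extends to some $y\in\Aff K$ with $f\le y\le g$.
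\end{lemma}

\begin{prop}
\label{ref:prop}
If $\partial_eK$ is at most countable and $\tau$ is refinable, then
$H=\ker\tau$ has property $(B)$.
\end{prop}

\begin{proof}
We may assume that $G$ is not cyclic, since otherwise $H=\{0\}$. Each trace
is the barycentre of a maximal measure, and such a measure is carried by
every $F_\sigma$ set that contains $\partial_eK$ \cite[\S I.4]{Al}. So each
trace is a countable convex combination of pure traces. In particular,
$A^*$ is separable, and $A$ has no subspace isomorphic to $\ell^1$. By
Theorem~C, it suffices to verify (ii$'$) at a given $\sigma\notin Z(H)$.

Choose an element of $H$ at which $\sigma$ is negative, and write it as
$a-b$ with $a,b\in G^+\setminus\{0\}$. Write $\sigma=\sum_jt_j\sigma_j$ with
distinct pure traces $\sigma_j$ and with $t_j>0$. Since
$\sigma(a)<\sigma(b)$, some partial sum $\rho=\sum_{j\le k}t_j\sigma_j$
satisfies $\rho(b)>\sigma(a)$. Put
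\[
 c=\frac{\rho(b)-\sigma(a)}{2},\qquad
 C=\frac{\rho(b)}{\min_{j\le k}t_j},\qquad
 M=\|\widehat a\|+c+C.
\]

Let $N\ge2$ be an integer. Take $a_1,\dots,a_{N-1}\in G$ with images close
enough to $\widehat a/N$, and put $a_N=a-a_1-\cdots-a_{N-1}$. Then
$a_i\in G^+$ and $\widehat a_i\le(\widehat a+c)/N$ for all $i\le N$. Since
$\tau(a)=\tau(b)$, repeated use of refinability gives $b=b_1+\cdots+b_N$
with $b_i\in G^+$ and $a_i-b_i\in H$.

Fix $i$ with $\rho(b_i)\ge\rho(b)/N$, and choose $\lambda\in(0,1]$ with
$\lambda\rho(b_i)=\rho(b)/N$. Then $\lambda\sigma_j(b_i)\le C/N$ for
$j\le k$. By Lemma~\ref{ref:lemma}, there is $y\in A$ such that
\[
 0\le y\le\min\{\lambda\widehat b_i,\ C/N\}
 \et
 \sigma_j(y)=\lambda\sigma_j(b_i)\quad(1\le j\le k).
\]
In particular, $\sigma(y)\ge\rho(y)=\rho(b)/N$. Put $h=a_i-b_i\in H$ and
$x=(\widehat a+c)/N-y$. Then
\[
 \widehat h\le x,\qquad \|x\|\le M/N,\qquad \sigma(x)\le-c/N.
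\]
Thus $\widehat h\le M/N$ on $K$, and $\sigma'(h)\le\sigma'(x)<0$ for each
trace $\sigma'$ with $\|\sigma'-\sigma\|<c/M$. As $c$ and $M$ do not depend
on $N$, this proves (ii$'$).
\end{proof}

With property $(B)$ available, we conclude as in the proof of
\cite[Theorem 8.1]{HR}.

\begin{proof}[Proof of Theorem E(i)]
Put $H=\ker\tau$ and $Z=Z(H)$, and suppose that $\tau$ is refinable. We
first claim that, if $g\in G$ has $\widehat g>0$ on $Z$, then $g+H$ meets
$G^+$. Choose $c>0$ with $\widehat g>c$ on $Z$. By
Proposition~\ref{ref:prop}, condition \eqref{crit:eq:kappa} holds, so
Lemma~\ref{crit:lemma} gives $d(\widehat g-c)=0$. Hence
$\widehat h<\widehat g$ for some $h\in H$, and $g-h\in G^+$.

Let $a\in G$ and $b\in G^+$ satisfy $0<\widehat a<\widehat b$ on $Z$. By
the claim, the classes $a+H$ and $b-a+H$ contain elements $c_1$ and $c_2$
of $G^+$. Refinability gives $b=a_1+a_2$ with $a_i\in G^+\cap(c_i+H)$. Both
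terms are nonzero, since $\tau\in Z$. So $0<a_1<b$ and
$\widehat a_1=\widehat a$ on $Z$. Thus $Z$ is good.

If $mg\in G^++H$ for some $m\ge1$, then either $g\in H$ or $\widehat g>0$
on $Z$. So the claim also shows that $G/H$ is unperforated. This quotient
is simple because $G$ is, and it has the Riesz interpolation property
because $\tau$ is refinable \cite[Proposition 7.6(a)]{BeH}. Hence it is a
simple dimension group.

Conversely, suppose that $Z$ is good, and let $c_1,c_2,b\in G^+$ satisfy
$c_1+c_2-b\in H$. If $c_1$ or $c_2$ is zero, the summands $0$ and $b$ give
the required decomposition. Otherwise, $0<\widehat c_1<\widehat b$ on $Z$.
Then there is $a_1$ with $0<a_1<b$ and $\tau(a_1)=\tau(c_1)$, and we take
$a_2=b-a_1$.
\end{proof}

\section{Refinable traces with perforated quotient}
\label{sec:perf}

Fix a metrizable Choquet simplex $K$ with $\partial_eK$ uncountable, and
put $A=\Aff K$. As an uncountable $G_\delta$ subset of $K$, the set
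$\partial_eK$ contains a Cantor set $X$. Choose a nonatomic probability
measure $\mu$ with support $X$, and let $\tau\in K$ be its barycentre, so
that
\[
 \tau(x)=\int_Xx\,d\mu \qquad(x\in A).
\]
By Lemma~\ref{ref:lemma}, restriction maps $A$ onto $\cC(X,\bR)$.

Call a finitely generated subgroup $\Gamma$ of $A$ \emph{admissible} if
\begin{itemize}
\item $\un\in\Gamma$ and $1/2\in\tau(\Gamma)\subseteq\bQ$;
\item no $g\in\Gamma$ with $\tau(g)=1/2$ is nonnegative on $X$.
\end{itemize}
For example, choose $f\in A$ with $\tau(f)=0$, $\max_Xf>1/2$ and
$\min_Xf<-1/2$, and put $g_0=1/2+f$. The group $\Gamma_0=\bZ\un+\bZ g_0$ is
admissible, because its elements of trace $1/2$ are the functions $1/2+mf$
with $m$ odd. We enlarge admissible groups in two ways.

\begin{lemma}
\label{perf:lemma:dense}
Let $\Gamma$ be admissible. Each nonempty open subset $O$ of $A$ contains
an element $x$ for which $\Gamma+\bZ x$ is admissible.
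\end{lemma}

\begin{proof}
The elements of $A$ that agree on $X$ with an element of $\bR\Gamma$ form a
proper subspace. Choose $x\in O$ outside this subspace. Since $\mu$ has
support $X$ and $\bR\Gamma$ has finite dimension, the number
\[
 \gamma=\inf_{w\in\bR\Gamma}\int_X|x+w|\,d\mu
\]
is positive. It does not change when a constant is added to $x$. Write
$\tau(\Gamma)=D^{-1}\bZ$ with $D$ a positive integer, and take a prime
$q>\max\{D,1/\gamma\}$. If $q$ is large enough, we can add a small constant
to $x$ so that $x$ stays in $O$ and $\tau(x)=r/q$, with $r$ an integer
prime to $q$.

Suppose that $g=w+mx$, with $w\in\Gamma$ and $m\in\bZ$, is nonnegative on
$X$ and has $\tau(g)=1/2$. Then $mr/q\in D^{-1}\bZ$, so $q$ divides $m$.
On the other hand, $|m|\gamma\le\int_X|g|\,d\mu=1/2$, so $|m|<q$. Hence
$m=0$, contrary to the admissibility of $\Gamma$.
\end{proof}

\begin{lemma}
\label{perf:lemma:refine}
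Let $\Gamma$ be admissible, and let $c_1,c_2,b\in\Gamma$ be strictly
positive on $K$, with $\tau(c_1)+\tau(c_2)=\tau(b)$. Then there are
strictly positive $a_1,a_2\in A$ such that $a_1+a_2=b$,
$\tau(a_i)=\tau(c_i)$ for $i=1,2$, and $\Gamma+\bZ a_1$ is admissible.
\end{lemma}

\begin{proof}
Choose $\delta>0$ with $c_1,c_2\ge2\delta$. Let $\cW$ be the set of
restrictions to $X$ of the functions $w\in\bR\Gamma$ that satisfy $w\ge-b$
on $X$ and $\tau(w)\le1/2$. These have $|w|\le w+2b$ on $X$, so $\cW$ is
bounded in $L^1(\mu)$. Since $\cW$ lies in a finite-dimensional subspace of
$\cC(X,\bR)$, on which the $L^1(\mu)$ seminorm is a norm, it is
equicontinuous. As $X$ has no isolated point, we can therefore find
disjoint finite subsets $P_1$ and $P_2$ of $X$ such that
\begin{equation}
\label{perf:eq}
 \min_Xw\ge\min_{P_i}w-\delta \qquad(w\in\cW,\ i=1,2).
\end{equation}

Consider the continuous functions $\phi\colon X\to(0,1)$ with
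$\phi b\le\delta$ on $P_1$ and $(1-\phi)b\le\delta$ on $P_2$. They form a
convex set. Since $\mu(P_1\cup P_2)=0$, the integrals $\int_X\phi b\,d\mu$
come arbitrarily close to both $0$ and $\tau(b)$. So one of these functions
has $\int_X\phi b\,d\mu=\tau(c_1)$. By Lemma~\ref{ref:lemma}, $\phi b$
extends to some $a_1\in A$ with $(\min\phi)b\le a_1\le(\max\phi)b$. Put
$a_2=b-a_1$. For $i=1,2$, we then have
\[
 0<a_i<b \text{ on } K,\qquad
 \tau(a_i)=\tau(c_i),\qquad
 a_i\le\delta \text{ on } P_i.
\]

Suppose that some $g\in\Gamma+\bZ a_1$ is nonnegative on $X$ and has
$\tau(g)=1/2$. Then $g\notin\Gamma$. Since $-a_1=a_2-b$, we can write
$g=w+ma_i$ with $w\in\Gamma$, $m\ge1$ and $i\in\{1,2\}$. On $X$, we have
$w/m\ge-a_i\ge-b$, and also $\tau(w/m)\le1/2$. So $w/m$ restricts to an
element of $\cW$. It is at least $-\delta$ on $P_i$, and hence at least
$-2\delta$ on $X$ by \eqref{perf:eq}. Therefore $w+mc_i$ is an element of
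$\Gamma$ that is nonnegative on $X$ and has trace $\tau(g)=1/2$. This
contradicts the admissibility of $\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem E(ii)]
Since $K$ is metrizable, $A$ has a countable base of nonempty open sets.
Each admissible group contains only countably many triples $(c_1,c_2,b)$
as in Lemma~\ref{perf:lemma:refine}. Applying the two lemmas in turn, with
a diagonal enumeration, we obtain admissible groups
$\Gamma_0\subseteq\Gamma_1\subseteq\cdots$ whose union $G$ meets each basic
open set and contains, for each such triple in $G$, elements $a_1,a_2$ as
in that lemma.

The group $G$ is countable, it is dense in $A$, and it contains $\un$. Give
it the strict ordering, in which the nonzero positive elements are the
strictly positive functions. Then $(G,\un)$ is a simple dimension group
with trace space $K$ \cite[Chapter 14]{G}. By construction, $\tau$ is
refinable, the cases where $c_1$ or $c_2$ is zero being trivial.

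If $g\in G$, then $\tau(g)=r/q$ for some integers $r$ and $q\ge1$, and
$qg-r\un\in\ker\tau$. So every trace that vanishes on $\ker\tau$ agrees
with $\tau$ at $g$. Thus $Z(\ker\tau)=\{\tau\}$.

Finally, $\tau(g_0)=1/2$, while no element of $G^+$ has trace $1/2$. Taking
$a=g_0$ and $b=\un$ shows that $\{\tau\}$ is not good. In $G/\ker\tau$, the
class of $g_0$ is not positive, but its double is the class of $\un$. So
this quotient is perforated.
\end{proof}

These examples also show that \cite[Corollary 8.2]{HR}, by which a
refinable trace with $Z(\ker\tau)=\{\tau\}$ is good, fails on each of these
simplices. By Theorem~E(i), it remains true when there are countably many
pure traces.

\end{document}
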